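\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ham}{-\Delta_D^\Omega}
\newcommand{\Div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\grad}{\nabla_{\!g}}
\newcommand{\AssInj}{\mbox{$\langle\Omega0\rangle$}}
\newcommand{\AssWidth}{\mbox{$\langle\Omega1\rangle$}}
\newcommand{\AssFlat}{\mbox{$\langle\Sigma0\rangle$}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newenvironment{PROOF}{\begin{proof}[\textsc{Proof}]}{\end{proof}}

\begin{document}
\title{\textbf{Bound States in Curved Quantum Layers\\
via Wirtinger's Inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Duclos, Exner and
Krej\v{c}i\v{r}\'{\i}k on bound states in a hard-wall layer about an
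asymptotically planar surface with a pole. One family of trial functions
handles all surfaces with integrable Gauss curvature, whatever the sign of
the total curvature, and the thin-layer case follows in a few lines.
No symmetry and no derivative of the curvatures is used. The trial
functions are estimated by integration by parts and Wirtinger's inequality.

\medskip\noindent
\textbf{Key-Words:} quantum layers, Dirichlet Laplacian, bound states,
total curvature, geodesic circles, Wirtinger's inequality
\end{abstract}

\section{Introduction}
Bending a hard-wall channel can trap a quantum particle even though the
width of the channel stays constant. For planar strips the effect was found
by Exner and \v{S}eba~\cite{ES}, and Goldstone and Jaffe~\cite{GJ} explained
it by a variational argument. One starts from the lowest transverse mode,
whose energy is at the threshold, and lowers the energy by a small
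deformation.

For a layer about a surface in~$\Real^3$ there is an obstacle. The energy of
the undeformed mode differs from the threshold by the total Gauss curvature,
and if this is positive a small deformation is not enough. Duclos, Exner and
Krej\v{c}i\v{r}\'{\i}k~\cite{DEK} obtained bound states under four
alternative conditions, using three different families of trial functions.
Their surfaces have a pole. Carron, Exner and
Krej\v{c}i\v{r}\'{\i}k~\cite{CEK} removed this restriction for integrable
Gauss curvature, keeping the division into cases. Lu and Rowlett~\cite{LR}
treated surfaces of non-negative curvature and thin layers over parabolic
surfaces.

Recently Hua, Lu and Wang~\cite{HLW} showed that none of the four conditions
is needed. Their proof rests on a theorem about surfaces whose mean
curvature lies in the Sobolev space~$H^{-1}$. To obtain it they deform the
surface by solving an elliptic equation, control the deformation by Schauder
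estimates, compare the two Gauss maps, and apply White's quantization
theorem~\cite{Wh} and the Hartman--Shiohama area formula.

Our aim is to prove the whole theorem of~\cite{DEK} without separate
constructions for the separate conditions and without these tools. The
statement we obtain is covered by~\cite{HLW}, so the contribution is the
proof. Its new ingredient is an explicit deformation of the transverse mode.
We take the vector which joins the centroid of a geodesic circle to a point
of that circle, divide it by the enclosed area, and use its normal
component.

\section{Survey of the Paper}
Let $\Omega$ be the layer of half-width~$a$ about a surface~$\Sigma$ with
Gauss curvature~$K$ and mean curvature~$M$, and let $K_+:=\max\{K,0\}$.
We keep the labels of~\cite{DEK} for the standing assumptions, which are
stated in Sections~\ref{Sec.Pre} and~\ref{Sec.Ess}. They say that the layer
does not overlap itself~\AssInj, that $a$ is below the smallest curvature
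radius~\AssWidth, and that the curvatures vanish at infinity~\AssFlat.

\begin{thm}\label{Main}
Let $\Sigma$ be a $C^2$ surface with a pole, embedded in~$\Real^3$ and
different from a plane. Assume \AssInj, \AssWidth, \AssFlat\ and one of the
conditions
\begin{itemize}
\item[\emph{(A)}] $K_+$ is integrable,
\item[\emph{(B)}] $a<a_0$, for a suitable $a_0>0$ depending on~$\Sigma$ only.
\end{itemize}
Then the Dirichlet Laplacian $\Ham$ has an isolated eigenvalue of finite
multiplicity below $\inf\sigma_{\mathrm{ess}}(\Ham)$.
\end{thm}

This contains \cite[Thm.~2.1]{DEK}. Three of the four conditions there
require $K\in L^1$ together with something more, namely $\int K\le0$, or
$C^3$ regularity with $\grad M\in L^2$ and $M\notin L^2$, or cylindrical
symmetry. All three fall under~(A). The remaining condition is~(B) for $C^3$
surfaces. It is stated without any hypothesis on the total curvature,
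although its proof in~\cite{DEK} uses a length bound derived for finite
total curvature. We prove it as stated.

Section~\ref{Sec.Pre} fixes the notation. In Section~\ref{Sec.Ess} we check
that there is no essential spectrum below $\kappa^2$, where
$\kappa:=\pi/2a$. It then suffices to show $\inf\sigma(\Ham)<\kappa^2$. In
Section~\ref{Sec.Disc} we derive an inequality on~$\Sigma$ which must hold
if this fails. We contradict it under~(A) in Section~\ref{Sec.Int} and
under~(B) in Section~\ref{Sec.Thin}.

Several ideas are borrowed. The form $(\varphi+u\eta)\chi$ of the trial
functions comes from~\cite{GJ,DEK}. The use of radial cutoffs to exploit the
term $K\varphi^2$ is Pogorelov's method~\cite{Po}; see~\cite{BC} for its
later development. The functional $\int(2|\grad\varphi|^2+K\varphi^2)$ is
applied to layers in~\cite{LR,HLW}. The fact that positive total curvature
excludes $M\in H^{-1}$ is due to Hua, Lu and Wang~\cite[Cor.~1.2]{HLW}, and
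Section~\ref{Sec.Int} amounts to an elementary proof of it for surfaces with
a pole. Finally, combining the divergence theorem with Wirtinger's
inequality is Hurwitz's approach to the isoperimetric inequality, used on
minimal surfaces for instance in~\cite{Ch}.

\section{Preliminaries}\label{Sec.Pre}
\subsection{The Surface Geometry}
A \emph{pole} is a point $o\in\Sigma$ at which the exponential map is a
diffeomorphism. Thus $\Sigma$ is complete and diffeomorphic to~$\Real^2$.
As in~\cite{DEK}, we use the geodesic polar parametrization
$p(s,\vartheta)\in\Real^3$ about~$o$, and a dot denotes $\partial_s$. The
metric is $g=ds^2+r^2d\vartheta^2$, where $r$ solves the Jacobi equation
\begin{equation}\label{Jacobi}
  \ddot r=-Kr,\qquad r(0,\vartheta)=0,\quad \dot r(0,\vartheta)=1.
\end{equation}
Let $B_s$ be the geodesic disc of radius~$s$ about~$o$ and let
$L(s):=\int_0^{2\pi}r\,d\vartheta$ be its perimeter. By~(\ref{Jacobi}),
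\begin{equation}\label{Length}
  \ddot L(s)=-\int_0^{2\pi}Kr\,d\vartheta,
  \qquad
  \dot L(s)=2\pi-\int_{B_s}K\,d\Sigma .
\end{equation}
We measure the opening of~$\Sigma$ at infinity by
$$
  \alpha:=\liminf_{s\to\infty}\frac{L(s)}{2\pi s}\in[0,\infty].
$$
Let $n$ be a unit normal field and $k_1,k_2$ the eigenvalues of $-dn$, so
that $K=k_1k_2$ and $M=\frac12(k_1+k_2)$. We write $\grad$ for the gradient
on~$\Sigma$, and $(\cdot,\cdot)_g$, $\|\cdot\|_g$ for the inner product and
norm of $L^2(\Sigma)$. All trial functions are real.

\subsection{The Layer Geometry}
The layer $\Omega$ is the image of $\Sigma\times(-a,a)$ under
$\mathcal{L}(q,u):=q+un(q)$. Throughout the paper we assume
\begin{description}
\item\framebox{\AssInj\quad $\mathcal{L}$ is injective}
\item\framebox{\AssWidth\quad
  $a\,\sup_\Sigma\max\{|k_1|,|k_2|\}<1$}
\end{description}
Then $\mathcal{L}$ is a diffeomorphism. It stretches the principal
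directions by the factors $1-uk_\mu$, and the volume element is
$J\,d\Sigma\,du$ with
$$
  J:=(1-uk_1)(1-uk_2)=1-2Mu+Ku^2 .
$$

\subsection{The Hamiltonian}
The operator $\Ham-\kappa^2$ has the form domain $W_0^{1,2}(\Omega)$ and the
quadratic form
\begin{equation}\label{Form}
  \tilde Q[\psi]=\int_\Sigma\int_{-a}^a
  \bigg(\sum_{\mu=1}^2\frac{|\psi_\mu|^2}{(1-uk_\mu)^2}
  +|\psi'|^2-\kappa^2|\psi|^2\bigg)J\,du\,d\Sigma .
\end{equation}
Here a prime denotes $\partial_u$, and $\psi_1,\psi_2$ are the derivatives
along orthonormal principal directions at the given point of~$\Sigma$. The
lowest Dirichlet eigenvalue of the interval $(-a,a)$ is~$\kappa^2$, with the
normalized eigenfunction $\chi(u):=a^{-1/2}\cos\kappa u$.

\section{Essential Spectrum}\label{Sec.Ess}
The following bound is \cite[Thm.~4.1]{DEK}; we include a proof for
completeness. It is the only place where we use the assumption
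\begin{description}
\item\framebox{\AssFlat\quad $K,M\to0$ as $s\to\infty$}
\end{description}

\begin{thm}\label{Thm.Ess}
Under \AssFlat\ one has $\inf\sigma_{\mathrm{ess}}(\Ham)\ge\kappa^2$.
\end{thm}
\begin{PROOF}
Given $\varepsilon\in(0,1)$, choose $s_0$ so that $|J-1|\le\varepsilon$ on
the part $\Omega_{\mathrm{ext}}$ of the layer where $s>s_0$. The Dirichlet
bound on each normal segment gives
$$
  \|\nabla\psi\|^2_{L^2(\Omega)}\ge
  \frac{1-\varepsilon}{1+\varepsilon}\,\kappa^2\,
  \|\psi\|^2_{L^2(\Omega_{\mathrm{ext}})},
  \qquad \psi\in W_0^{1,2}(\Omega).
$$
If $\lambda\in\sigma_{\mathrm{ess}}(\Ham)$, Weyl's criterion provides a
normalized, weakly null sequence $\psi_j$ with
$\|\nabla\psi_j\|^2\to\lambda$. Extended by zero, it is bounded in
$W^{1,2}(\Real^3)$. By Rellich's theorem it tends to zero in~$L^2$ on the
bounded set $\Omega\setminus\Omega_{\mathrm{ext}}$. Hence
$\lambda\ge\kappa^2(1-\varepsilon)/(1+\varepsilon)$, and $\varepsilon$ is
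arbitrary.
\end{PROOF}

\section{Discrete Spectrum}\label{Sec.Disc}
We first integrate out the transverse variable. The numerical constants in
the result depend neither on the surface nor on the width.

\begin{lemma}\label{Lem.Form}
For compactly supported $\varphi,\eta\in W^{1,2}(\Sigma)$,
$$
  \tilde Q[(\varphi+u\eta)\chi]\le\int_\Sigma
  \Big(2|\grad\varphi|^2+K\varphi^2-2M\varphi\eta
  +5\eta^2+8a^2|\grad\eta|^2\Big)\,d\Sigma .
$$
\end{lemma}
\begin{PROOF}
Put $F:=\varphi+u\eta$; then $F\chi\in W_0^{1,2}(\Omega)$. We have
$\chi'^2-\kappa^2\chi^2=\frac12(\chi^2)''$, and $\chi^2$ vanishes at $\pm a$
together with its derivative. Integration by parts therefore gives
\begin{align*}
  \int_{-a}^a\big((F\chi)'^{\,2}-\kappa^2F^2\chi^2\big)J\,du
  &=\int_{-a}^a\big(F'^2J+FF'J'+\tfrac12F^2J''\big)\chi^2\,du\\
  &=K\varphi^2-2M\varphi\eta+\Big(1+4K\int_{-a}^au^2\chi^2du\Big)\eta^2 .
\end{align*}
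The last bracket is at most~$5$ because $a^2|K|<1$.

For the longitudinal terms of~(\ref{Form}) we use
$F_\mu^2\le\frac54\varphi_\mu^2+5a^2\eta_\mu^2$. Euler's product for the
cosine shows that $0\le\cos\frac{\pi t}{2}\le1-t^2$ on $[-1,1]$. Taking the
even part of the integrand and putting $u=at$, we get
$$
  \int_{-a}^a\frac{J\chi^2\,du}{(1-uk_\mu)^2}
  =\int_{-a}^a\frac{1-u^2K}{1-u^2k_\mu^2}\,\chi^2\,du
  \le\int_{-1}^1\frac{1+t^2}{1-t^2}\,(1-t^2)^2\,dt=\frac85 .
$$
So these terms contribute at most $2|\grad\varphi|^2+8a^2|\grad\eta|^2$.
\end{PROOF}

Next we let $\varphi$ tend to~$1$. The coefficient~$2$ makes the gradient of
a radial cutoff cancel exactly, so no bound on the growth of~$\Sigma$ is
needed.

\begin{thm}\label{Thm.Key}
Suppose that $\inf\sigma(\Ham)\ge\kappa^2$. Then $\alpha\le1$, and every
compactly supported Lipschitz function~$\eta$ on~$\Sigma$ satisfies
\begin{equation}\label{Key}
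  2(M,\eta)_g\le2\pi(1-\alpha)+5\|\eta\|_g^2+8a^2\|\grad\eta\|_g^2 .
\end{equation}
\end{thm}
\begin{PROOF}
For $0<\varepsilon<1$ and $R>0$ take
$\varphi:=(1-(s/R)^\varepsilon)_+\in W^{1,2}(\Sigma)$. We use~(\ref{Length})
and integrate by parts twice, noting that $\varphi\dot\varphi L$ tends to
zero at both ends of $(0,R)$:
\begin{align*}
  \int_\Sigma\big(2|\grad\varphi|^2+K\varphi^2\big)d\Sigma
  &=\int_0^R\big(2\dot\varphi^2L-\varphi^2\ddot L\big)ds
   =2\pi-2\int_0^R\varphi\ddot\varphi L\,ds\\
  &=2\pi-(1-\varepsilon)\int_0^1\frac{L(Rt)}{Rt}\;
    2\varepsilon(1-t^\varepsilon)t^{\varepsilon-1}\,dt .
\end{align*}
The weight $2\varepsilon(1-t^\varepsilon)t^{\varepsilon-1}$ is positive and
has integral one. By Fatou's lemma the upper limit of the expression as
$R\to\infty$ is at most $2\pi-2\pi(1-\varepsilon)\alpha$. Also
$\varphi\to1$ uniformly on the support of~$\eta$. Since $\tilde Q\ge0$,
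Lemma~\ref{Lem.Form} gives~(\ref{Key}) with $(1-\varepsilon)\alpha$ in place
of~$\alpha$. Now let $\varepsilon\to0$. The choice $\eta=0$ shows that
$\alpha\le1$.
\end{PROOF}

\section{Layers with Integrable Curvature}\label{Sec.Int}
To use~(\ref{Key}) we need functions~$\eta$ for which $(M,\eta)_g$ can be
computed without pointwise knowledge of~$M$. Let $X:\Sigma\to\Real^3$ be
Lipschitz with compact support, and put
$\Div X:=\sum_\mu e_\mu\cdot\partial_{e_\mu}X$ for any orthonormal tangent
frame $e_1,e_2$. The normal part of~$X$ contributes $-2M\,X\cdot n$ to
$\Div X$, and the divergence of the tangential part integrates to zero.
Hence
\begin{equation}\label{Div}
  2(M,\eta)_g=\int_\Sigma\Div X\,d\Sigma
  \qquad\textrm{for}\qquad\eta:=-X\cdot n .
\end{equation}

We also need the standard fact that $\Sigma$ has infinite area. Indeed, on
the geodesic disc of radius~$a$ about any point~$q$, the normal stays within
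the angle $1<\pi/3$ of $n(q)$ by~\AssWidth. The orthogonal projection to the
tangent plane at~$q$ therefore shortens tangent vectors at most by half. By
completeness, every segment of length less than $a/2$ issuing from~$q$ in
that plane lifts to the disc. So the disc has area at least $\pi a^2/4$, and
$\Sigma$ contains infinitely many disjoint such discs.

\begin{thm}\label{Thm.Int}
If $K_+$ is integrable and $\Sigma$ is not a plane, then
$\inf\sigma(\Ham)<\kappa^2$.
\end{thm}
\begin{PROOF}
Suppose that $\inf\sigma(\Ham)\ge\kappa^2$, so that Theorem~\ref{Thm.Key}
applies. By~(\ref{Length}), $\dot L$ has a limit in $(-\infty,\infty]$. It is
also the limit of $L/s$, so it equals $2\pi\alpha\le2\pi$. Consequently $K$
is integrable. With $A(s):=1+\int_0^sL$, which tends to infinity, we get
from~(\ref{Length}) and l'Hospital's rule
\begin{equation}\label{Limits}
  \int_\Sigma K\,d\Sigma=2\pi(1-\alpha),
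  \qquad
  \lim_{s\to\infty}\frac{L^2}{4\pi A}=\alpha .
\end{equation}
We shall show that $\alpha=1$.

\smallskip\noindent\emph{The centroid.}
Let $\langle h\rangle:=L^{-1}\int_0^{2\pi}h\,r\,d\vartheta$ denote the mean
over the geodesic circle of radius~$s$, and put
$$
  c:=\langle p\rangle,\qquad y:=p-c,\qquad\tau:=\langle\dot p\rangle .
$$
Then $|y|\le L$ and $\langle y\rangle=0$. The derivative of~$y$ with respect
to arc length on the circle is a unit vector, so Wirtinger's inequality
reads
\begin{equation}\label{Wirtinger}
  \langle|y|^2\rangle\le(L/2\pi)^2 .
\end{equation}
Differentiating $\int y\,r\,d\vartheta=0$ gives
$L(\dot c-\tau)=\int y\,\dot r\,d\vartheta=\int y\,(\dot r-r/s)\,d\vartheta$.
Since $\partial_s(s\dot r-r)=-sKr$ by~(\ref{Jacobi}), it follows that
$$
  |\dot c-\tau|\le\delta(s):=
  \int_0^s\!\!\int_0^{2\pi}\frac ts\,|Kr|(t,\vartheta)\,d\vartheta\,dt .
$$
The function $\delta$ is bounded, and it tends to zero at infinity by
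dominated convergence. In particular, $y$ is Lipschitz on~$\Sigma$.

\smallskip\noindent\emph{The trial function.}
For $R>0$ put $\Lambda:=\ln A(R)=\int_{B_R}A^{-1}d\Sigma$ and
$$
  f(s):=\big(A(s)^{-1/2}-A(R)^{-1/2}\big)_+\,,
  \qquad X:=f^2y,\qquad\eta:=-X\cdot n .
$$
Below, $C$ denotes constants independent of~$R$. By~(\ref{Limits}) we have
$|y|\le L\le CA^{1/2}$, and $\dot f=-\frac12LA^{-3/2}$ for $s<R$. Hence
$|X|+|\grad X|\le CA^{-1/2}$. As $dn$ is bounded,
\begin{equation}\label{Cost}
  5\|\eta\|_g^2+8a^2\|\grad\eta\|_g^2\le C\Lambda .
\end{equation}

In the polar frame,
$\Div X=f^2(2-\dot p\cdot\dot c)+2f\dot f\,y\cdot\dot p$. We average this
over a circle, using $\langle y\rangle=0$ and
$\langle|\dot p-\tau|^2\rangle=1-|\tau|^2$. Then we complete the square and
apply~(\ref{Wirtinger}). For $0<s<R$ this gives
\begin{align*}
  \langle\Div X\rangle
  &=f^2\big(1+\tau\cdot(\tau-\dot c)\big)
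    +\big\langle f^2|\dot p-\tau|^2+2f\dot f\,y\cdot(\dot p-\tau)\big\rangle\\
  &\ge(1-\delta)f^2-\dot f^2\langle|y|^2\rangle
  \ \ge\ f^2-\frac1A\bigg(\delta+\Big(\frac{L^2}{4\pi A}\Big)^2\bigg).
\end{align*}
Integrate over $(0,R)$ with respect to $L\,ds=dA$. The first term yields at
least $\Lambda-4$. The last bracket is bounded and tends to~$\alpha^2$, so
the second term yields $-(\alpha^2+o(1))\Lambda$ as $R\to\infty$. Thus,
by~(\ref{Div}),
\begin{equation}\label{Gain}
  2(M,\eta)_g\ge\big(1-\alpha^2-o(1)\big)\Lambda .
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Apply~(\ref{Key}) to $t\eta$ with $t>0$, divide by~$t\Lambda$ and let
$R\to\infty$. By~(\ref{Cost}) and~(\ref{Gain}) we obtain $1-\alpha^2\le Ct$.
Since $t$ is arbitrary, $\alpha=1$.

Now~(\ref{Key}) has no constant term. Its left side is linear in~$\eta$ and
its right side is quadratic, so $(M,\eta)_g=0$ for every admissible~$\eta$.
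Hence $M=0$ and $K=-k_1^2$. But $\int_\Sigma K\,d\Sigma=0$
by~(\ref{Limits}), so $k_1=k_2=0$ and $\Sigma$ is a plane, contrary to the
assumption.
\end{PROOF}

\begin{rem}
On a surface of revolution $y$ is the vector pointing from the axis, and on
a conical end $\eta$ behaves like a multiple of~$1/s$ away from the cutoff.
This is the deformation used in \cite[Thm.~6.1]{DEK}. The curve of centroids
takes the place of the axis when there is no symmetry.
\end{rem}

\section{Thin Layers}\label{Sec.Thin}
The inequality~(\ref{Key}) was derived without any integrability assumption,
so it also settles the remaining case.

\begin{thm}\label{Thm.Thin}
If $\Sigma$ is not a plane, there is an $a_0>0$ such that
$\inf\sigma(\Ham)<\kappa^2$ whenever $a<a_0$.
\end{thm}
\begin{PROOF}
If $M\in L^2(\Sigma)$, then $K_+\le M^2$ is integrable and
Theorem~\ref{Thm.Int} applies. Otherwise $\int_{B_R}M^2\,d\Sigma>10\pi$ for
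some~$R$. Approximating $M/5$ in $L^2(B_R)$, we find a Lipschitz
function~$\eta$ supported in~$B_R$ with $2(M,\eta)_g-5\|\eta\|_g^2>2\pi$.
This function does not depend on~$a$, and $\alpha\ge0$. So it
violates~(\ref{Key}) for all sufficiently small~$a$.
\end{PROOF}

Under~(A) or~(B), Theorems~\ref{Thm.Ess}, \ref{Thm.Int} and~\ref{Thm.Thin}
give
$$
  \inf\sigma(\Ham)<\kappa^2\le\inf\sigma_{\mathrm{ess}}(\Ham).
$$
The bottom of the spectrum is therefore an isolated eigenvalue of finite
multiplicity, and Theorem~\ref{Main} is proved.

\end{document}
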